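# The complex Plateau problem in pluriclosed manifolds: a proof by slicing

Claude

*Autonomous unpublished manuscript*

*AMS subject classification: 32D15. Key words: complex Plateau problem, pluriclosed metric, meromorphic map, Radon transform.*

> We give a short proof of Ivashkovich's theorem on the complex Plateau problem in disk-convex manifolds with a pluriclosed metric. The Stein filling is cut into curves, and Liouville's theorem determines the areas of their images from boundary data. No cycle spaces or Morse theory are used.

## 0. Introduction.

Let $M$ be a compact oriented maximally complex submanifold of real dimension $2n-1\ge 3$ in a complex manifold $X$. A *solution of the complex Plateau problem* for $M$ is an analytic subset $A\subset X\setminus M$ of pure dimension $n$ and finite volume, such that $A\cup M$ is compact and $\partial[A]=[M]$ as currents.

**Definition 0.1.** *A Hermitian metric form $\omega$ on $X$ is pluriclosed if $dd^c\omega=0$.*

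**Definition 0.2.** *$X$ is disk-convex if to each compact $Q\subset X$ corresponds a compact $\hat Q\subset X$ containing every holomorphic disk $\bar\Delta\to X$ whose boundary lies in $Q$.*

**Definition 0.3.** *$M$ bounds an abstract smooth Stein domain if there is a CR-diffeomorphism $f:\partial D\to M$, where $\bar D$ is a compact complex manifold with boundary whose interior $D$ is connected and Stein. We orient $M$ as $\partial D$.*

We prove the main result of [Iv-1].

**Theorem** (Ivashkovich). *Let $X$ be a disk-convex complex manifold with a pluriclosed metric form $\omega$. Let $M\subset X$ be a compact, maximally complex, strongly pseudoconvex CR-manifold which bounds an abstract smooth Stein domain.*

*(a) For $\dim M\ge5$ the complex Plateau problem for $M$ is solvable.*

*(b) For $\dim M=3$ it is solvable exactly when $M$ is homologous to zero in $X$.*

**Remarks. 1.** The proof in [Iv-1] extends $f$ across the levels of a Morse function, with a separate construction at the critical points. Each step uses the Hartogs-type theorem with singularities of [Iv-2]. That theorem rests on a continuity principle, on an adaptation of Barlet's cycle space to non-compact cycles, and on the extension of plurinegative currents. None of these results is used here.

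**2.** Three ideas below are Ivashkovich's:

- putting the graph of a slice into a Stein neighborhood [Iv-4];
- the Poisson equation for the areas of slices, which makes the set of bad slices polar [Iv-3], [Iv-2];
- estimating the volume of a graph by smoothing and Stokes' formula [Iv-1, §3], in the line of Griffiths [Gr].

**3.** Slicing a contour by projections goes back to [H-L] and [D-H]. Sarkis [Sa] used it for Kähler targets, assuming convexity with respect to all bordered curves. Lemma 1.2, a disk construction in the manner of Poletsky [Po], shows that disks suffice for us. For a punctured ball in $\mathbb C^2$, Neji [Ne] relates the growth of slice areas to the period of $d^c\omega$.

As in [Iv-1], we extend $f$ meromorphically to $D$. What shortens the proof is the use of whole fibres of linear projections $D\to\mathbb C^{n-1}$ in place of small disks. The area function then lives on $\mathbb C^{n-1}$ minus a polar set, and it *equals* a potential determined by $f$ near $\partial D$ (Lemma 2.2). This identity shows at once that the singular set is thin, that $f^*\omega$ is integrable, and that $dd^cf^*\omega=0$ across the singular set. Bishop's theorem then removes that set. We also check that the resulting film has multiplicity one, a point not discussed in [Iv-1].

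**Table of contents**

0. Introduction.
1. Families of bordered curves.
2. Areas of slices.
3. Volume of the graph and the film.
4. Open questions.

## 1. Families of bordered curves.

Call a subset of a complex manifold *thin* if it is covered by countably many sets $\{\lambda=0\}$, where each $\lambda\not\equiv0$ is holomorphic on some connected open set. Besides textbook facts on Stein manifolds, currents and proper maps, we use the following classical results.

**(S)** A closed Stein submanifold of a complex manifold has a Stein neighborhood [Si], and it is a holomorphic retract of some neighborhood [D-G].

**(B1)** A sequence of analytic sets of pure dimension $d$ with locally uniformly bounded volumes has a subsequence converging, as closed sets, to an analytic set which is empty or of pure dimension $d$ [Bi].

**(B2)** If $H$ is a nowhere dense analytic subset of a Hermitian manifold $Y$, then a pure-dimensional analytic subset of $Y\setminus H$ of finite volume has analytic closure in $Y$ [Bi].

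**(P)** Thin subsets of $\mathbb C^k=\mathbb R^{2k}$ are polar, and so are countable unions of polar sets. A subset of a ball is polar if and only if some superharmonic function $v\ge0$ on the ball equals $+\infty$ on it. A closed polar set has measure zero and disconnects no domain. A harmonic function on its complement which is bounded below extends superharmonically. See [A-G, Ch. 5].

Let $\Sigma$ be a relatively compact, smoothly bounded open subset of a smooth locally closed complex curve in $\mathbb C^N$. Let $\Lambda\subset\bar\Sigma$ be a closed collar of $\partial\Sigma$, and let $B\subset\mathbb C^k$ be a ball. Consider a holomorphic map $g$ from a neighborhood of $\bar B\times\Lambda$ to $X$, and write $g_t=g(t,\cdot)$.

Denote by $E$ the set of $t\in B$ for which $g_t$ extends holomorphically to $\bar\Sigma$. Denote by $E_0\subset E$ the largest open set such that $g$ extends holomorphically to $E_0\times\bar\Sigma$. These extensions are unique, and we keep the same letters for them.

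**Lemma 1.1.** *The set $E\setminus E_0$ is thin.*

*Proof.* Fix $t\in E\setminus E_0$. By (S), the graph of $g_t$ over a neighborhood $\Sigma'$ of $\bar\Sigma$ has a Stein neighborhood $Y\subset\Sigma'\times X$. Embed $Y$ as a closed submanifold of $\mathbb C^m$. For $s$ in a small ball $V\ni t$, the formula $G(s)(x)=(x,g(s,x))$ defines a holomorphic map $G:V\to\mathcal C(\partial\Sigma,\mathbb C^m)$. Let $\mathcal A$ be the closed subspace of boundary values of maps continuous on $\bar\Sigma$ and holomorphic in $\Sigma$.

Suppose $G(V)\subset\mathcal A$. Then the extensions of the $G(s)$ depend holomorphically on $s$. They take values in $Y$, by the maximum principle applied to the entire functions vanishing on $Y$. Their $X$-components extend $g$ to $V\times\bar\Sigma$, contrary to $t\notin E_0$.

So some continuous linear functional $\lambda$ vanishes on $\mathcal A$ while $\lambda\circ G\not\equiv0$. If $s\in E\cap V$ and $g_s$ is uniformly close to $g_t$ on $\bar\Sigma$, then the graph of $g_s$ lies in $Y$, and hence $\lambda(G(s))=0$. Thus every point of
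$$\{(t,g_t):t\in E\setminus E_0\}\subset B\times\mathcal C(\bar\Sigma,X)$$
has a relative neighborhood whose projection to $B$ is thin. This set is a separable metric space, so countably many such neighborhoods cover it. q.e.d.

In the next two lemmas $W$ is a connected component of $E_0$.

**Lemma 1.2.** *The set $g(W\times\Sigma)$ is relatively compact in $X$.*

*Proof.* Fix a closed ball $V\subset W$ and put $Q=g(\bar B\times\Lambda)\cup g(V\times\bar\Sigma)$. We show that $g(t,x)\in\hat Q$ for all $(t,x)\in W\times\Sigma$.

Join the center of $V$ to $t$ by a polynomial path $[0,1]\to W$, and uniformize a narrow rectangle around $[0,1]$. This gives a holomorphic map $\psi:\Delta\to W$ and numbers $s,\delta\in(0,1)$ with $\psi(s)=t$ and $\psi(\{|\zeta|\le\delta\})\subset V$.

Let $\varphi:\Delta\to\Sigma$ be the universal covering of the component of $x$, with $\varphi(0)=x$. It is bounded in $\mathbb C^N$, so it has radial limits almost everywhere. These lie on $\partial\Sigma$, because a path ending inside $\Sigma$ lifts to a path ending inside $\Delta$. Hence the normalized length of the closed set
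$$J_r=\{\zeta\in\partial\Delta:\varphi(r\zeta)\in\overline{\Sigma\setminus\Lambda}\}$$
tends to $0$ as $r\to1$. Fix $r$ with $|J_r|\log(1/\delta)<\log(1/s)$.

There is then a positive trigonometric polynomial with mean $\log(1/s)$ which exceeds $\log(1/\delta)$ on $J_r$. Write it as $\operatorname{Re}b$, where $b$ is a polynomial and $b(0)=\log(1/s)$. The disk
$$\zeta\mapsto g\big(\psi(e^{-b(\zeta)}),\varphi(r\zeta)\big),\qquad\zeta\in\bar\Delta,$$
has center $g(t,x)$. It sends $J_r$ into $g(V\times\bar\Sigma)$ and the rest of the circle into $g(\bar B\times\Lambda)$. q.e.d.

**Lemma 1.3.** *If $t_i\in W$ tend to $t\in B$ and the areas $\int_\Sigma g_{t_i}^*\omega$ are bounded, then $t\in E$.*

*Proof.* By (B1), a subsequence of the graphs of $g_{t_i}$ converges to a curve in $\Sigma\times X$. This curve is proper over $\Sigma$ by Lemma 1.2. Over the interior of $\Lambda$ it is the graph of $g_t$. After its vertical components are discarded, it is therefore a one-sheeted branched covering of $\Sigma$. So it is the graph of a holomorphic extension of $g_t$. q.e.d.

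## 2. Areas of slices.

Let $M$, $D$ and $f$ be as in the Introduction, with $\dim_{\mathbb C}D=n$. If $n=2$, assume that $M$ is homologous to zero.

By H. Lewy's theorem, CR-functions on a strongly pseudoconvex boundary extend locally to the inner side, holomorphically and smoothly up to the boundary (see [Bo]). Applying this in charts of $X$, we extend $f$ to a collar of $\partial D$. Along $\partial D$ the differential of $f$ is complex linear and injective on a real hyperplane, hence injective. So $f$ embeds a smaller collar.

Embed $D$ as a closed submanifold of $\mathbb C^N$, and put
$$D_r=D\cap\{|z|<r\},\qquad K=D\cap\{|z|\le1\},\qquad\kappa=dd^c|z|^2 .$$
Here $d^c$ is normalized by $dd^c\log|t|=\delta_0$ on $\mathbb C$. After rescaling, $f$ is defined on $\bar D\setminus K$ and is an embedding there.

Fix $\chi\in\mathcal C_c^\infty(D_2)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. The form
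$$\theta=-dd^c\big((1-\chi)f^*\omega\big)$$
is smooth and closed on all of $D$. Since $dd^c\omega=0$, it has compact support in $D_2$. For the same reason, $\theta=dd^c(\chi f^*\omega)$ on any open set to which $f$ extends holomorphically. If $n=2$, then $d^c\omega$ is a closed 3-form and Stokes' formula gives
$$\int_D\theta=-\int_Md^c\omega=0.\tag{2.1}$$

**Proposition 2.1.** *The map $f$ extends holomorphically to $D\setminus S$, where $S\subset K$ is compact and thin. Moreover:*

*(i) $f(K\setminus S)$ is relatively compact in $X$;*

*(ii) $T=f^*\omega$ is locally integrable on $D$, and $dd^cT=0$ on $D$ as a current.*

Put $k=n-1$. Call the restriction $\pi:D\to\mathbb C^k$ of a linear map *admissible* if it has rank $k$ somewhere. Such maps are dense, and preimages of thin sets under them are thin.

Fix an admissible $\pi$. Let $C$ be the compact set of its values at the critical points in $\{|z|\le4\}$. It is thin, because the critical set is a countable union of complex manifolds on each of which $\pi$ has constant rank $<k$.

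Let $U\subset\mathbb C^k\setminus C$ be the largest open set such that $f$ extends holomorphically to $(D\setminus K)\cup\pi^{-1}(U)$. It exists because every component of every fibre of $\pi$ leaves $K$, so that extensions are unique. The complement $P=\mathbb C^k\setminus U$ lies in $C\cup\pi(K)$ and is compact. On $U$ define
$$a(t)=\int_{\pi^{-1}(t)}\chi f^*\omega\ge0 .$$
This function is smooth, vanishes for large $|t|$, and satisfies $dd^ca=\pi_*\theta$ on $U$.

**Lemma 2.2.** *The set $P$ is thin, $a$ is integrable, and $dd^ca=\pi_*\theta$ on all of $\mathbb C^k$.*

*Proof. Step 1: a potential.* The $(1,1)$-current $\pi_*\theta$ is closed and compactly supported. It has measure coefficients and is smooth off $C$. So every solution of $dd^cu=\pi_*\theta$ is locally integrable, and smooth off $C$. We choose a real solution as follows.

*Higher-dimensional contours, $k\ge2$.* Any solution is pluriharmonic outside a ball. By Hartogs' theorem we can subtract a pluriharmonic function on $\mathbb C^k$ so that $u$ has compact support.

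*Three-dimensional contours, $k=1$.* Put $u(t)=\int_D\log|t-\pi|\,\theta$. For bounded $t$, the plurisubharmonic functions $\log|t-\pi|$ are locally uniformly bounded above, and no sequence of them tends to $-\infty$ identically. They are therefore bounded in $L^1_{loc}(D)$, and $u$ is locally bounded. By (2.1), $u(t)=\int_D\log|1-\pi/t|\,\theta\to0$ as $t\to\infty$. So $u$ is bounded.

In both cases $a-u$ is pluriharmonic on $U$ and tends to $0$ at infinity.

*Step 2: product neighborhoods.* Let $t_0\notin C$. Then $F=\pi^{-1}(t_0)\cap D_4$ is a smooth curve, possibly empty. Choose $r\in(2,3)$ so that $\Sigma=F\cap D_r$ is smoothly bounded. By (S) there is a holomorphic retraction $\varrho$ of a neighborhood of $F$ onto $F$. The map $(\pi,\varrho)$ is biholomorphic near $\bar\Sigma$; let $j$ be its inverse.

For a small ball $B\ni t_0$ with $\bar B\cap C=\emptyset$ and a small collar $\Lambda$, the map $j$ is defined near $\bar B\times\bar\Sigma$, and
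$$\pi(j(t,x))=t,\qquad |j|>2\ \text{ on }\bar B\times\Lambda,\qquad j(B\times\Sigma)\supset\pi^{-1}(B)\cap D_2 .$$
Call such a ball *good*, and apply §1 to $g=f\circ j$.

By the maximum principle, each component of $\{x\in\Sigma:|j(t,x)|>1\}$ reaches $\partial\Sigma$. So an extension of $g$ agrees with $f\circ j$ wherever $|j|>1$. It follows that $E_0=U\cap B$. On this set $\int_\Sigma g_t^*\omega-a(t)$ is bounded, being the integral of the smooth form $(1-\chi)f^*\omega$ over $j(\{t\}\times\Sigma)$.

*Step 3: $P$ is polar.* Suppose a good ball $B$ meets $U$, and let $W$ be a component of $U\cap B$. By Lemma 1.1 there is a superharmonic $v\ge0$ on $B$ which equals $+\infty$ on $E\setminus E_0$. The function $a-u+v$ is superharmonic on $W$.

It tends to $+\infty$ at every point $t\in B\cap\partial W$. Indeed, $t\notin E_0$. If $t\in E$ then $v\to+\infty$, and if $t\notin E$ then $a\to+\infty$ by Lemma 1.3. Extended by $+\infty$, the function is thus superharmonic on $B$. So $B\setminus W$ is polar, and $W=U\cap B$.

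In particular, every good ball overlapping $B$ also meets $U$. The set $\mathbb C^k\setminus C$ is connected and $U\ne\emptyset$, so all good balls meet $U$. Hence $P$ is polar and $U$ is connected.

*Step 4: $a=u$.* If $k\ge2$, the harmonic function $a-u$ vanishes near infinity, hence on all of $U$. If $k=1$, it is bounded below, so by (P) it extends to a superharmonic function on $\mathbb C$ which is bounded below. By Liouville's theorem it is constant, and the constant is $0$. In both cases
$$a=u\quad\text{on }U.\tag{2.2}$$
As $P$ has measure zero, $a$ is integrable and $dd^ca=\pi_*\theta$ on $\mathbb C^k$.

By (2.2), $a$ is also bounded on $U\cap B$ for each good ball $B$. Lemma 1.3 now gives $E=B$, so $P\cap B=E\setminus E_0$ is thin. Since $C$ is thin, so is $P$. q.e.d.

*Proof of Proposition 2.1.* Each admissible $\pi$ extends $f$ to the complement of the compact thin set $S_\pi=K\cap\pi^{-1}(P)$. Any two such extensions agree, because $D\setminus(S_\pi\cup S_{\pi'})$ is connected. So $f$ extends to $D\setminus S$, where $S=\bigcap_\pi S_\pi$.

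(i) Let $z\in K$. By Sard's theorem, a generic affine subspace of codimension $k$ through $z$ is transverse to $D$. So there is an admissible $\pi$ for which $\pi(z)$ lies in a good ball $B$. By Lemma 1.2, $f$ maps $D_2\cap\pi^{-1}(U\cap B)$ into a compact subset of $X$. Since $D_2\cap\pi^{-1}(U\cap B)$ is dense in a neighborhood of $z$, and $K$ is compact, (i) follows.

(ii) Let $dV$ be the volume form of $\mathbb C^k$. For admissible $\pi$, Fubini's theorem gives
$$\int_{D\setminus S}\chi T\wedge\pi^*dV=\int a\,dV<\infty .$$
For the other $\pi$ we have $\pi^*dV=0$. The sum of $\pi^*dV$ over the coordinate projections is a positive multiple of $\kappa^{n-1}$. So the positive form $\chi T$ has integrable trace, and $T$ is locally integrable.

The current $dd^cT=dd^c(\chi T)-\theta$ is supported in $S$. For admissible $\pi=(\ell_1,\dots,\ell_k)$, Lemma 2.2 gives $\pi_*dd^cT=dd^ca-\pi_*\theta=0$. In particular,
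$$\Big\langle dd^cT,\ e^{i\operatorname{Re}\ell_1}\bigwedge_{\nu=2}^{k}i\,d\ell_\nu\wedge d\bar\ell_\nu\Big\rangle=0 .$$
By continuity this holds for all linear forms $\ell_1,\dots,\ell_k$. By polarization, the wedge products span the constant $(n-2,n-2)$-forms on $\mathbb C^N$. Thus $dd^cT$, viewed as a compactly supported current in $\mathbb C^N$, has zero Fourier transform. So it vanishes. q.e.d.

## 3. Volume of the graph and the film.

**Proposition 3.1.** *The map $f$ extends meromorphically to $D$.*

We first bound the volume of its graph.

**Lemma 3.2.** $\displaystyle\int_{D_2\setminus S}(T+\kappa)^n<\infty$.

*Proof.* The current $\partial T$ is $\bar\partial$-closed and $D$ is Stein. So $\bar\partial\alpha=-\partial T$ for some $(2,0)$-current $\alpha$, which is necessarily smooth off $S$. Since $\bar\partial\partial\alpha=0$, the form $\partial\alpha$ is holomorphic. Hence $\Theta=T+\alpha+\bar\alpha$ has the smooth differential $\partial\alpha+\overline{\partial\alpha}$.

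A parametrix of the Laplacian $\square=dd^*+d^*d$ gives a real current $\xi$ with $\Theta-\square\xi$ smooth. By ellipticity, $\xi$ is smooth off $S$ and $d\xi$ is smooth everywhere. So $\Theta-dd^*\xi$ is smooth. For a large constant $c$, the real current $\gamma=d^*\xi+c\,d^c|z|^2$ is therefore smooth off $S$ and satisfies
$$(d\gamma)^{1,1}\ge T+\kappa\quad\text{on }D_4 .$$

Pull $\gamma$ back by a holomorphic retraction of a small neighborhood of $D$ in $\mathbb C^N$, convolve with a positive mollifier, and restrict to $D_3$. These operations commute with $d$ and preserve bidegrees and positivity. We obtain smooth forms $\gamma_\varepsilon$ with $(d\gamma_\varepsilon)^{1,1}\ge0$, which converge to $\gamma$ smoothly off $S$.

If $\tau\ge0$ is a $(1,1)$-form and $\beta$ is a $(2,0)$-form, then pointwise
$$(\tau+\beta+\bar\beta)^n=\sum_{\nu}\frac{n!}{\nu!\,\nu!\,(n-2\nu)!}\,\tau^{n-2\nu}\wedge\beta^\nu\wedge\bar\beta^\nu\ \ge\ \tau^n ,$$
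because every term is nonnegative. Hence $(d\gamma_\varepsilon)^n\ge0$, and $(d\gamma)^n\ge(T+\kappa)^n$ off $S$. Take a regular value $r\in(2,3)$ of $|z|$ on $D$. By Fatou's lemma and Stokes' formula,
$$\int_{D_r\setminus S}(T+\kappa)^n\le\liminf_{\varepsilon\to0}\int_{D_r}(d\gamma_\varepsilon)^n=\int_{\partial D_r}\gamma\wedge(d\gamma)^{n-1}<\infty .$$
q.e.d.

*Proof of Proposition 3.1.* Let $\Gamma\subset D\times X$ be the closure of the graph of $f|_{D\setminus S}$. It is proper over $D$ by Proposition 2.1(i), so it suffices to show that it is analytic.

Let $S'\subset S$ be the smallest closed set such that $\Gamma$ is analytic over $D\setminus S'$, and suppose $S'\ne\emptyset$. As $S'$ is thin, Baire's theorem gives an open set $V\subset D_2$ and a hypersurface $H\subset V$ with $\emptyset\ne S'\cap V\subset H$.

Over $V\setminus H$ the set $\Gamma$ is analytic and the graph is dense in it. So it has pure dimension $n$ there, and its part over the thin set $S$ has measure zero. By Lemma 3.2 its volume is finite. By (B2) its closure $\Gamma\cap(V\times X)$ is analytic. This contradicts $S'\cap V\neq\emptyset$. q.e.d.

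Let $p:\Gamma\to D$ and $q:\Gamma\to X$ be the projections. The film will be $q_*[\Gamma]$. The next lemma serves only to show that this chain has multiplicity one.

**Lemma 3.3.** *The map $f$ is injective outside a set of measure zero.*

*Proof.* Put $V=D\setminus K$. By Remmert's theorem,
$$R=\{(x,y)\in D\times D:\ q(p^{-1}(x))\cap q(p^{-1}(y))\ne\emptyset\}$$
is analytic. It suffices to exclude an irreducible component $Y$ of $R$, other than the diagonal, with $\dim Y\ge n$.

Such a $Y$ misses $V\times V$, because $f|_V$ is injective. So $Y\setminus(K\times K)$ is the disjoint union of the open sets $Y\cap(V\times D)$ and $Y\cap(D\times V)$. In an irreducible Stein space of dimension at least $2$, the complement of a holomorphically convex compact set is connected (apply [B-S, Ch. I] to the normalization). By symmetry we may therefore assume $Y\subset D\times K$. The first projection $Y\to D$ is then proper with finite fibres, hence onto.

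Call $y_1$ *periodic* if $(y_1,y_2),\dots,(y_m,y_1)\in Y$ for some $m\ge 1$ and some $y_2,\dots,y_m$. For each $m$ these cycles form a compact analytic subset of $D^m$, which is finite. So there are only countably many periodic points.

Let $I$ be the indeterminacy set of $f$. Since $\dim p^{-1}(I)<n$, uncountably many $x\in V$ satisfy $f(x)\notin q(p^{-1}(I))$. For such $x$, consider the analytic set $R_x=\{y:(x,y)\in R\}$. It lies in $K\cup\{x\}$, so it is finite. It misses $I$, and $f=f(x)$ on it. Hence the sets $R_x$ are pairwise disjoint.

Each $y\in R_x$ has a successor $y'$ with $(y,y')\in Y$, and $y'$ again lies in $R_x$. So each of these uncountably many disjoint finite sets contains a periodic point, a contradiction. q.e.d.

*End of the proof of the Theorem.* The closure of $\Gamma$ in $\bar D\times X$ is compact, and over $\bar D\setminus K$ it is the graph of a smooth map. Stokes' formula on analytic sets gives $\partial\,q_*[\Gamma]=[M]$.

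Put $A=q(\Gamma)\setminus M$, so that $A\cup M$ is compact. The map $q:\Gamma\setminus q^{-1}(M)\to X\setminus M$ is proper. It has generic rank $n$, because $\Gamma$ is irreducible and $f$ is an immersion near $\partial D$. By Remmert's theorem, $A$ is analytic of pure dimension $n$.

The set $q^{-1}(M)$ has measure zero in $\Gamma$, since $\dim_{\mathbb R}M<2n$. With Lemma 3.3 this gives $q_*[\Gamma]=[A]$. Thus $A$ has finite volume and $\partial[A]=[M]$. This proves (a) and the sufficiency in (b).

Conversely, a solution $[A]$ is a compactly supported integral current with boundary $[M]$. Such currents compute integral homology [Fe, 4.4], so $M$ is homologous to zero. q.e.d.

**Remark.** If $D$ is allowed several components, the Theorem holds with a holomorphic chain as solution, namely the sum of the films of the components. Only (2.1) needs checking. On one component, $\int\theta<0$ would make $u$ bounded above with limit $-\infty$. Then $a-u$ would be bounded below and nonconstant, which Step 4 excludes. So these integrals are all nonnegative, and they all vanish when their sum does.

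## 4. Open questions.

The argument leaves two questions unanswered.

*Question 1.* Can it be adapted to Stein fillings with isolated singularities? Slices through the singular points can be discarded, but Proposition 2.1(i) and Lemma 3.2 use the smoothness of $D$.

*Question 2.* The conjectures of [Iv-1, §4] concern targets with a $dd^c$-closed strictly positive $(m,m)$-form. Does (2.2) have an analogue for $m$-dimensional slices? For $m\ge2$ the limits in Lemma 1.3 are only meromorphic, so their graphs need not have Stein neighborhoods.

## References.

**[A-G]** Armitage D., Gardiner S.: *Classical potential theory.* Springer (2001).

**[B-S]** Bănică C., Stănăşilă O.: *Algebraic methods in the global theory of complex spaces.* Wiley (1976).

**[Bi]** Bishop E.: *Conditions for the analyticity of certain sets.* Michigan Math. J. **11**, 289–304 (1964).

**[Bo]** Boggess A.: *CR manifolds and the tangential Cauchy–Riemann complex.* CRC Press (1991).

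**[D-G]** Docquier F., Grauert H.: *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten.* Math. Ann. **140**, 94–123 (1960).

**[D-H]** Dolbeault P., Henkin G.: *Chaînes holomorphes de bord donné dans $\mathbb{CP}^n$.* Bull. Soc. Math. France **125**, 383–445 (1997).

**[Fe]** Federer H.: *Geometric measure theory.* Springer (1969).

**[Gr]** Griffiths P.: *Two theorems on extensions of holomorphic mappings.* Invent. Math. **14**, 27–62 (1971).

**[H-L]** Harvey R., Lawson H.: *On boundaries of complex analytic varieties, I.* Ann. of Math. **102**, 223–290 (1975).

**[Iv-1]** Ivashkovich S.: *Complex Plateau problem in non Kähler manifolds.* arXiv:math/9804008 (1998).

**[Iv-2]** Ivashkovich S.: *Extension properties of meromorphic mappings with values in non-Kähler complex manifolds.* Ann. of Math. **160**, 795–837 (2004); arXiv:math/9704219.

**[Iv-3]** Ivashkovich S.: *Spherical shells as obstructions for the extension of holomorphic mappings.* J. Geom. Anal. **2**, 351–371 (1992).

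**[Iv-4]** Ivashkovich S.: *The Hartogs-type extension theorem for meromorphic maps into compact Kähler manifolds.* Invent. Math. **109**, 47–54 (1992).

**[Ne]** Neji F.: *Extension of meromorphic correspondences across a point: volume criteria and slice areas.* arXiv:2612.42140 (2026).

**[Po]** Poletsky E.: *Holomorphic currents.* Indiana Univ. Math. J. **42**, 85–144 (1993).

**[Sa]** Sarkis F.: *Problème Plateau complexe dans les variétés kählériennes.* arXiv:math/9905060 (1999).

**[Si]** Siu Y.-T.: *Every Stein subvariety admits a Stein neighborhood.* Invent. Math. **38**, 89–100 (1976).
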